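\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cInt}{\overline{\mathrm{Int}}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\title{A short proof of the classification of centrally free actions
of discrete amenable groups on factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that two centrally free actions of a countable
amenable group on a factor are strongly cocycle conjugate when they
agree modulo approximately inner automorphisms. It needs no
2-cohomology vanishing theorem, and the Rohlin type theorem it uses is
proved directly from the definition of central freeness.
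\end{abstract}

\section{Introduction}

The classification of amenable group actions on factors began with
Connes's work on single automorphisms \cite{Co-auto}, \cite{Co-peri}.
It was extended to finite groups by Jones \cite{Jo} and to discrete
amenable groups by Ocneanu \cite{Oc}. These authors compare an action
with a model action. In \cite{Ma07}, Masuda replaced the models by the
intertwining argument of Evans and Kishimoto \cite{EK}. He proved that
centrally free actions $\alpha,\beta$ of a countable amenable group on a
McDuff factor are cocycle conjugate if each $\alpha_g\beta_g^{-1}$ is
approximately inner. The conjugating automorphism can be taken
approximately inner, and the cocycle close to $1$.

Masuda's proof rests on Ocneanu's Rohlin type theorem, on two of
Ocneanu's 2-cohomology vanishing theorems, and on a long induction.
Parts of it have since been simplified. In \cite{MT} and \cite{Ma13} a
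single F\o lner set replaces the paving family, and 2-cohomology
vanishing receives an easier proof. Recently Nishihara \cite{Ni} has
carried this strategy over to arbitrary factors and to amenable groups
with a compact open subgroup. These treatments still include both a
Rohlin type theorem in Ocneanu's style and 2-cohomology vanishing.
For Rohlin actions on II$_1$ factors, a different approach to
approximate 1-cohomology vanishing is found in \cite[Theorem 4.12]{HM}.

In this paper we prove Masuda's theorem using only the F\o lner
condition and basic facts on the standard form and on ultrapowers.
There are three simplifications.

First, a weak Rohlin type theorem is enough, in which the projections
need not commute with their translates. We write such a tower down
explicitly from independent copies of one small tower. No paving, local
quantization or maximality argument occurs, and we do not need to know
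that the action on the central sequence algebra is properly outer.

Second, 2-cohomology disappears. If unitaries $u_k$ approximately
implement $\beta_k\alpha_k^{-1}$ and $\{E_k\}$ is a tower, then
conjugation by $\sum_ku_kE_k$ already moves $\alpha$ close to $\beta$.
The same sum gives approximate 1-cohomology vanishing, and one averaging
formula supplies the estimates for both, in every type.

Third, these two results say that a certain map on a Polish space is
nearly open and has dense range. The ranges of two such maps meet, and
this takes the place of the induction and its convergence estimates.

Several of the ideas have precedents. The sum $\sum_ku_kE_k$ is the
Shapiro type argument of \cite{Co-auto}, \cite{Oc}, \cite{Ma07}. Gluing
approximately implementing unitaries along a tower appears, for
$C^*$-algebras, in \cite[Lemma 3.3]{Iz} for finite groups and in
\cite[Section 2]{Sz} for flows. Our formula for the tower is an
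operator version of correlated sampling \cite{KT}, \cite{Ho}. The last
step is the Evans--Kishimoto back-and-forth argument, put in the form
familiar from open mapping theorems such as that of Effros \cite{Ef}.

\section{Preliminaries and notations}

Throughout, $G$ is a countable discrete amenable group with unit $e$,
and $M$ is a factor with separable predual, as in \cite{Oc} and
\cite{Ma07}. Finite subsets are indicated by $\subset\subset$. For a
positive functional $\varphi$ we put $\|x\|_\varphi=\varphi(x^*x)^{1/2}$.

Let $H$ be the standard Hilbert space of $M$, viewed as an $M$-bimodule.
We identify each automorphism of $M$ with its canonical unitary
implementation on $H$, so that $(\Ad u)\xi=u\xi u^*$. Then $\Aut(M)$
with the $u$-topology is a closed subgroup of the unitary group $U(H)$
with the strong topology \cite[Section 3]{Ha}. So is $U(M)$. Hence these
are Polish groups, as is the closed normal subgroup $\cInt(M)$ of
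approximately inner automorphisms. Fix a faithful normal state $\rho$ on
$B(H)$. The distance $\|S-T\|_\rho$ induces the topology of $U(H)$, and
\begin{equation}\label{eq:dist}
\|S-T\|_\rho^2=2-2\,\mathrm{Re}\,\rho(S^*T)\leq4,\qquad S,T\in U(H).
\end{equation}

Fix a free ultrafilter $\omega$ on $\mathbf N$. Let $M^\omega$ be the
ultrapower and $M_\omega$ the central sequence algebra
\cite[Chapter 5]{Oc}. The von Neumann algebra $M^\omega$ contains $M$
and $M_\omega$ as commuting von Neumann subalgebras, and automorphisms of
$M$ act on it termwise. Two representing sequences of one element differ
by a sequence tending to $0$ strongly$^*$ along $\omega$, and every
unitary is represented by a sequence of unitaries. For
$x=(x_n)\in M_\omega$, the weak limit $\tau(x)=\lim_{n\to\omega}x_n$ is a
scalar. This defines an $\Aut(M)$-invariant faithful normal tracial
state on $M_\omega$, and we put $\|x\|_2=\|x\|_\tau$. We also have
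\begin{equation}\label{eq:central}
\lim_{n\to\omega}\|x_n\xi-\xi x_n\|=0,\qquad (x_n)\in M_\omega,\ \xi\in H.
\end{equation}
Indeed, for unitaries this says that $\Ad x_n\to\id$, and unitaries span
$M_\omega$. An action $\alpha$ of $G$ on $M$ is \emph{centrally free} if
$\alpha_g$ is not the identity on $M_\omega$ for any $g\neq e$.

Let $Z^1(\alpha)$ be the closed subset of $U(M)^G$ consisting of the
$\alpha$-cocycles, that is, of the $u$ with $u_{gh}=u_g\alpha_g(u_h)$.
Put $\alpha^u_g=\Ad u_g\circ\alpha_g$. The actions $\alpha^u$ and
$\alpha$ agree on $M_\omega$. We have $u^*\in Z^1(\alpha^u)$, and
$vu\in Z^1(\alpha)$ for every $v\in Z^1(\alpha^u)$. For $w\in U(M)$,
\begin{equation}\label{eq:cob}
v_g:=w^*u_g\alpha_g(w)\ \mbox{ is an $\alpha$-cocycle, and }\
\alpha^u_g=\Ad w\circ\alpha^v_g\circ\Ad w^*.
\end{equation}

The following averaging formula provides all the estimates of
Section \ref{sec:class}.

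\begin{lem}\label{lem:average}
Let $P_1,\dots,P_m\in M_\omega$ satisfy $\sum_iP_i=1$ and
$\tau(P_j^*P_i)=0$ for $i\neq j$. Let $z_1,\dots,z_m\in U(M)$, and
suppose that $\sum_iz_iP_i$ is represented by a sequence of unitaries
$(Z_n)$. Then $\tau(P_i)\geq0$, and for every $S\in U(H)$,
\begin{align*}
\lim_{n\to\omega}\|Z_n-S\|_\rho^2&=\sum_i\tau(P_i)\|z_i-S\|_\rho^2,\\
\lim_{n\to\omega}\|\Ad Z_n-S\|_\rho^2&=\sum_i\tau(P_i)\|\Ad z_i-S\|_\rho^2.
\end{align*}
\end{lem}
\textbf{Proof.}
We have $\tau(P_i)=\sum_j\tau(P_j^*P_i)=\tau(P_i^*P_i)\geq0$. By
(\ref{eq:dist}), it suffices to show that $Z_n\to\sum_i\tau(P_i)z_i$ and
$\Ad Z_n\to\sum_i\tau(P_i)\Ad z_i$ weakly on $H$. The first limit
follows from the definition of $\tau$. For the second, write
$P_i=(P_{i,n})$ and take $\xi,\eta\in H$. Up to errors that tend to $0$
in norm, $Z_n\xi$ equals $\sum_iP_{i,n}z_i\xi$, and $\eta Z_n$ equals
$\sum_jP_{j,n}\eta z_j$ by (\ref{eq:central}). Therefore
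\[
\langle Z_n\xi Z_n^*,\eta\rangle=\langle Z_n\xi,\eta Z_n\rangle
\longrightarrow\sum_{i,j}\tau(P_j^*P_i)\langle z_i\xi,\eta z_j\rangle
=\sum_i\tau(P_i)\langle z_i\xi z_i^*,\eta\rangle .
\]
\hfill$\Box$

Two standard lemmas are needed for the Rohlin type theorem, and we
include their proofs. The first is the fast reindexation trick
\cite[Lemma 5.3]{Oc}.

\begin{lem}\label{lem:copies}
Let $\alpha$ be an action of $G$ on $M$, and $A\subset M_\omega$ a
separable unital $\alpha$-invariant $C^*$-subalgebra. There are
equivariant unital $*$-homomorphisms $\pi_j\colon A\to M_\omega$,
$j\geq1$, with mutually commuting ranges, such that
\[
\tau(\pi_1(x_1)\cdots\pi_m(x_m))=\tau(x_1)\cdots\tau(x_m),
\qquad m\geq1,\ x_j\in A.
\]
\end{lem}
\textbf{Proof.}
It suffices to find, for each such $A$, one equivariant unital
$*$-homomorphism $\pi\colon A\to A'\cap M_\omega$ with
$\tau(x\pi(y))=\tau(x)\tau(y)$. For then we let $\pi_1$ be the inclusion,
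and obtain $\pi_{j+1}$ by restricting to $A$ such a map for the algebra
generated by $\pi_1(A),\dots,\pi_j(A)$.

Take a countable dense $\alpha$-invariant unital $*$-subalgebra
$A_0\subset A$ over $\mathbf Q+i\mathbf Q$. Represent each $x\in A_0$ by
$(x_n)$ with $\|x_n\|\leq\|x\|$, and fix a normal state $\varphi$ on $M$.
Let $x,y\in A_0$, let $\psi$ run through a countable dense subset of
$M_*$, and keep $n$ fixed. As $m\to\omega$, we have
\[
\|[y_m,\psi]\|\to0,\qquad [x_n,y_m]\to0\ \mbox{strongly}^*,\qquad
\varphi(x_ny_m)\to\varphi(x_n)\tau(y).
\]
Also, $y\mapsto y_m$ respects the unital $*$-algebra operations and
$\alpha$ up to errors tending to $0$ strongly$^*$. Enumerate these
countably many conditions, and fix a metric for the strong$^*$ topology
on bounded sets. Choose $m(n)$ so that the first $n$ conditions hold
within $1/n$. Then $\pi(y)=(y_{m(n)})_n$ is contractive on $A_0$ and
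extends to the required map.
\hfill$\Box$

\begin{lem}\label{lem:orth}
Let $f_1,\dots,f_m\in M_\omega$ be projections with $\|f_if_j\|_2\leq\eta$
for $i\neq j$. There are mutually orthogonal projections
$q_i\in M_\omega$ with $\|q_i-f_i\|_2\leq5^m\eta$.
\end{lem}
\textbf{Proof.}
Inductively, put $Q=\sum_{j<i}q_j$ and $x=(1-Q)f_i(1-Q)$, and let
$q_i\leq1-Q$ be the spectral projection of $x$ for $(1/2,1]$. Among all
projections $f$, the quantity $\|f-x\|_2^2=\tau(x^2)+\tau(f(1-2x))$ is
smallest at $f=q_i$. Hence
\[
\|q_i-f_i\|_2\leq2\|f_i-x\|_2\leq4\|Qf_i\|_2
\leq4\sum_{j<i}\bigl(\|q_j-f_j\|_2+\eta\bigr).
\]
By induction, $\|q_i-f_i\|_2+\eta\leq5^{i-1}\eta$.
\hfill$\Box$

We can now construct the tower.

\begin{thm}\label{thm:rohlin}
Let $\alpha$ be a centrally free action of $G$ on $M$, and let
$F\subset\subset G$ and $\ep>0$. There are $K\subset\subset G$ and
projections $\{E_k\}_{k\in K}\subset M_\omega$ with sum $1$ such that
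\[
\sum_{k,l\in K,\ k\neq gl}\tau(E_k\alpha_g(E_l))<\ep,\qquad g\in F.
\]
\end{thm}
\textbf{Proof.}
By amenability, choose a nonempty $K\subset\subset G$ such that
$K_g:=K\cap g^{-1}K$ satisfies $|K_g|>(1-\ep/2)|K|$ for $g\in F$.

\emph{Step 1: an almost wandering projection.}
For each $h\neq e$, the automorphism $\alpha_h$ moves some projection
$p_h\in M_\omega$. Thus $\tau(p_h\alpha_h(p_h))=c_h\tau(p_h)$ with
$0\leq c_h<1$. Let $h_1,\dots,h_m$ list every element of
$K^{-1}K\setminus\{e\}$ exactly $N$ times. Apply Lemma \ref{lem:copies}
to an algebra containing all $p_h$, and put $p=\prod_j\pi_j(p_{h_j})$.
This is a projection with $\tau(p)=\prod_j\tau(p_{h_j})>0$, and
\[
\tau(p\alpha_h(p))=\prod_j\tau(p_{h_j}\alpha_h(p_{h_j}))\leq c_h^N\tau(p),
\qquad h\in K^{-1}K\setminus\{e\}.
\]
Given $\delta>0$, a large $N$ therefore gives
$\|\alpha_k(p)\alpha_l(p)\|_2\leq\delta\|p\|_2$ for distinct $k,l\in K$.

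\emph{Step 2: a small tower.}
Lemma \ref{lem:orth} gives mutually orthogonal projections $q_k$,
$k\in K$, with $\|q_k-\alpha_k(p)\|_2\leq5^{|K|}\delta\|p\|_2$. Put
\[
q=\sum_{k\in K}q_k,\qquad s=\tau(q),\qquad
a_g=\sum_{l\in K_g}\tau(q_{gl}\alpha_g(q_l))\leq s.
\]
For $l\in K_g$, both $q_{gl}$ and $\alpha_g(q_l)$ are within
$5^{|K|}\delta\|p\|_2$ of $\alpha_{gl}(p)$. So as $\delta\to0$, we have
$s/\tau(p)\to|K|$ and $a_g/\tau(p)\to|K_g|$. Fix $\delta$ so small that
$s>0$ and $a_g>(1-\ep/2)s$ for all $g\in F$.

\emph{Step 3: filling up the unit.}
Apply Lemma \ref{lem:copies} anew, to an algebra containing all $q_k$.
Put $r=1-q$ and
\[
E_k=\sum_{j=1}^\infty\pi_1(r)\cdots\pi_{j-1}(r)\,\pi_j(q_k),\qquad k\in K.
\]
(One runs through independent copies of the small tower, stops at the
first copy that is hit, and records the level.) As $j$ and $k$ vary, the
summands are mutually orthogonal projections of total trace
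$\sum_j(1-s)^{j-1}s=1$. Hence the $E_k$ are projections with sum $1$.

Let $g\in F$ and $b_g=\tau(r\alpha_g(r))$. Then $0\leq b_g<1$ and
$1-b_g=2s-\tau(q\alpha_g(q))\leq2s-a_g$. A product of two projections
has nonnegative trace, so in $\tau(E_{gl}\alpha_g(E_l))$ we may discard
the terms with different indices $j$. This gives
\[
\sum_{l\in K_g}\tau(E_{gl}\alpha_g(E_l))
\geq\sum_{j=1}^\infty b_g^{\,j-1}a_g
\geq\frac{a_g}{2s-a_g}\geq1-\frac{2(s-a_g)}{s}>1-\ep .
\]
Since $\sum_{k,l\in K}\tau(E_k\alpha_g(E_l))=1$, the theorem follows.
\hfill$\Box$

\medskip\noindent
\textbf{Remark.}
For each $g$, the family $\{E_k\alpha_g(E_l)\}_{k,l\in K}$ has sum $1$,
and it is orthogonal in the sense of Lemma \ref{lem:average} by the
trace property. This is why $E_k$ and $\alpha_g(E_l)$ do not have to
commute.

\section{Classification}\label{sec:class}

The following is \cite[Theorem 3]{Ma07}. As in \cite{Ni}, the factor need
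not be McDuff.

\begin{thm}\label{thm:main}
Let $M$ be a factor with separable predual and $G$ a countable discrete
amenable group. Let $\alpha,\beta$ be centrally free actions of $G$ on
$M$ with $\alpha_g\beta_g^{-1}\in\cInt(M)$ for all $g\in G$. Then for any
$\ep>0$, $F\subset\subset G$ and $\varphi\in M_*^+$, there are
$\theta\in\cInt(M)$ and an $\alpha$-cocycle $v$ such that
\[
\Ad v_g\circ\alpha_g=\theta\circ\beta_g\circ\theta^{-1}\quad(g\in G),
\qquad \|v_g-1\|_\varphi<\ep\quad(g\in F).
\]
\end{thm}

Let $X$ be the set of all actions $\gamma$ of $G$ on $M$ such that
$\gamma_g\alpha_g^{-1}\in\cInt(M)$ for all $g$. It is a metrizable space
as a subset of $\Aut(M)^G$. It contains $\alpha$ and $\beta$, and it is
stable under cocycle perturbation and under conjugation by $\cInt(M)$.
We begin with the approximation result.

\begin{prop}\label{prop:dense}
If $\gamma\in X$ is centrally free, then its cocycle perturbations are
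dense in $X$.
\end{prop}
\textbf{Proof.}
Let $\gamma'\in X$ and put $\sigma_g=\gamma'_g\gamma_g^{-1}\in\cInt(M)$.
Given $F\subset\subset G$ and $\ep>0$, take $\{E_k\}_{k\in K}$ for
$\gamma$ as in Theorem \ref{thm:rohlin}. Since $\gamma$ and $\gamma'$ are
actions, $\sigma_{gl}\gamma_g\sigma_l^{-1}\gamma_g^{-1}=\sigma_g$. Hence,
if we choose $u_k\in U(M)$ with $\Ad u_k$ close enough to $\sigma_k$ for
$k\in K$, then
\[
\|\Ad(u_{gl}\gamma_g(u_l^*))-\sigma_g\|_\rho^2<\ep,
\qquad g\in F,\ l\in K\cap g^{-1}K.
\]
Represent the unitary $W=\sum_ku_kE_k\in M^\omega$ by unitaries $w_n$.
We have
\[
W\gamma_g(W^*)=\sum_{k,l\in K}u_k\gamma_g(u_l^*)\,E_k\gamma_g(E_l).
\]
Apply Lemma \ref{lem:average} to this sum. The terms with $k=gl$
contribute at most $\ep$, and the others have total weight less than
$\ep$. Thus
\[
\lim_{n\to\omega}\|\Ad(w_n\gamma_g(w_n^*))-\sigma_g\|_\rho^2<5\ep,
\qquad g\in F.
\]
As $F$ and $\ep$ are arbitrary, $\gamma'_g=\sigma_g\gamma_g$ is a limit
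of perturbations of $\gamma$ by cocycles of the form $w\gamma_g(w^*)$.
\hfill$\Box$

The same sum gives approximate 1-cohomology vanishing.

\begin{lem}\label{lem:stab}
Let $\gamma$ be a centrally free action, $F\subset\subset G$ and $\ep>0$.
There is $K\subset\subset G$ such that for every $u\in Z^1(\gamma)$, some
$w\in U(M)$ satisfies
\[
\|w^*u_g\gamma_g(w)-1\|_\rho<\ep\quad(g\in F),\qquad
\|\Ad w-\id\|_\rho<\ep+\max_{k\in K}\|\Ad u_k-\id\|_\rho .
\]
\end{lem}
\textbf{Proof.}
Take $\{E_k\}_{k\in K}$ as in Theorem \ref{thm:rohlin} for $\gamma$, $F$
and $\ep^2/4$. Represent $W=\sum_ku_kE_k$ by unitaries $w_n$. The cocycle
identity gives
\[
W^*u_g\gamma_g(W)=\sum_{k,l\in K}u_k^*u_{gl}\,E_k\gamma_g(E_l),
\]
and the coefficient is $1$ when $k=gl$. Lemma \ref{lem:average}, applied
to this sum and to $W$, yields
\begin{align*}
\lim_{n\to\omega}\|w_n^*u_g\gamma_g(w_n)-1\|_\rho^2&<\ep^2,\qquad g\in F,\\
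\lim_{n\to\omega}\|\Ad w_n-\id\|_\rho^2
&=\sum_k\tau(E_k)\|\Ad u_k-\id\|_\rho^2 .
\end{align*}
So $w=w_n$ works for a suitable $n$.
\hfill$\Box$

For a centrally free $\gamma\in X$, consider the Polish space
$Y_\gamma=\cInt(M)\times Z^1(\gamma)$ and the continuous map
\[
f_\gamma\colon Y_\gamma\to X,\qquad
f_\gamma(\theta,v)=\theta\circ\gamma^v\circ\theta^{-1}.
\]
Its range is dense by Proposition \ref{prop:dense}. For an open set
$O\subset Y_\gamma$, let $D_\gamma(O)$ be the interior of the closure of
$f_\gamma(O)$ in $X$.

\begin{cor}\label{cor:open}
We have $f_\gamma(O)\subset D_\gamma(O)$ for every open $O\subset Y_\gamma$.
\end{cor}
\textbf{Proof.}
Let $y\in O$, and suppose first that $y=(\id,1)$. Choose $F$ and $\ep$ so
that $O$ contains every $(\theta,v)\in Y_\gamma$ with
$\|\theta-\id\|_\rho<2\ep$ and $\|v_g-1\|_\rho<\ep$ for $g\in F$. Take
$K$ from Lemma \ref{lem:stab}, and consider the open neighborhood
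\[
V=\{\gamma'\in X\mid\|\gamma'_k\gamma_k^{-1}-\id\|_\rho<\ep
\mbox{ for all }k\in K\}
\]
of $\gamma=f_\gamma(y)$. By that lemma and (\ref{eq:cob}), every cocycle
perturbation $\gamma^u\in V$ has the form $f_\gamma(\Ad w,v)$ with
$(\Ad w,v)\in O$. These perturbations are dense in $V$ by Proposition
\ref{prop:dense}. Hence $V\subset D_\gamma(O)$.

Now let $y=(\sigma,u)$ be arbitrary. The action $\gamma^u\in X$ is
centrally free. The continuous map $\iota\colon Y_{\gamma^u}\to Y_\gamma$,
$\iota(\theta,v)=(\sigma\theta,vu)$, sends $(\id,1)$ to $y$ and satisfies
$f_\gamma(\iota(\cdot))=\sigma\circ f_{\gamma^u}(\cdot)\circ\sigma^{-1}$.
Conjugation by $\sigma$ is a homeomorphism of $X$. So the first case,
applied to $\gamma^u$ and $\iota^{-1}(O)$, gives
$f_\gamma(y)\in D_\gamma(O)$.
\hfill$\Box$

\medskip\noindent
\textbf{Proof of Theorem \ref{thm:main}.}
We first show that the ranges of $f_\alpha$ and $f_\beta$ meet. Call open
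sets $O\subset Y_\alpha$ and $O'\subset Y_\beta$ \emph{linked} if
$D_\alpha(O)\cap D_\beta(O')\neq\emptyset$. Since both ranges are dense,
$Y_\alpha$ and $Y_\beta$ are linked. If $O$ and $O'$ are linked, then the
nonempty open set $D_\alpha(O)\cap D_\beta(O')$ contains $f_\alpha(y)$
for some $y\in O$. By Corollary \ref{cor:open}, every open neighborhood
of $y$ is again linked with $O'$. The same holds with the two sides
exchanged.

Fix complete metrics on $Y_\alpha$ and $Y_\beta$. Shrinking the two sides
in turn, we obtain linked pairs $(O_n,O'_n)$ with diameters tending to
$0$, such that $\overline{O_{n+1}}\subset O_n$ and
$\overline{O'_{n+1}}\subset O'_n$. They shrink to points
$(\theta_1,a)\in Y_\alpha$ and $(\theta_2,b)\in Y_\beta$. The closures of
$f_\alpha(O_n)$ and $f_\beta(O'_n)$ meet for every $n$, so continuity
gives $f_\alpha(\theta_1,a)=f_\beta(\theta_2,b)$.

Put $\sigma=\theta_1^{-1}\theta_2\in\cInt(M)$, so that
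$\alpha^a=\sigma\circ\beta^b\circ\sigma^{-1}$. Then $\sigma(b_g^*)$ is an
$\alpha^a$-cocycle. Hence $u_g=\sigma(b_g^*)a_g$ is an $\alpha$-cocycle,
and $\alpha^u=\sigma\circ\beta\circ\sigma^{-1}$. By Lemma \ref{lem:stab},
we can choose $w\in U(M)$ so that $v_g=w^*u_g\alpha_g(w)$, $g\in F$, is
as close to $1$ in the strong topology as we wish. In particular we can
arrange $\|v_g-1\|_\varphi<\ep$ for $g\in F$. By (\ref{eq:cob}), the
cocycle $v$ and the automorphism $\theta=\Ad w^*\circ\sigma\in\cInt(M)$
satisfy $\alpha^v=\theta\circ\beta\circ\theta^{-1}$.
\hfill$\Box$

\medskip
For an injective factor $M$, the kernel of the Connes--Takesaki module
is $\cInt(M)$ \cite[Theorem 1]{KST}; in type II$_1$ the module is
understood to be trivial. As in \cite{Ma07}, Theorem \ref{thm:main} thus
gives the following known classification.

\begin{cor}
Let $\alpha,\beta$ be centrally free actions of $G$ on an injective
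factor $M$. Then $\md(\alpha_g)=\md(\beta_g)$ for all $g\in G$ if and
only if $\alpha^v=\theta\circ\beta\circ\theta^{-1}$ for some
$v\in Z^1(\alpha)$ and $\theta\in\cInt(M)$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Co-auto}
A. Connes, \emph{Outer conjugacy classes of automorphisms of factors},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 383--419.

\bibitem{Co-peri}
A. Connes, \emph{Periodic automorphisms of the hyperfinite factor of type
II$_1$}, Acta Sci. Math. (Szeged) \textbf{39} (1977), 39--66.

\bibitem{Ef}
E. G. Effros, \emph{Transformation groups and $C^*$-algebras},
Ann. of Math. (2) \textbf{81} (1965), 38--55.

\bibitem{EK}
D. E. Evans and A. Kishimoto, \emph{Trace scaling automorphisms of
certain stable AF algebras}, Hokkaido Math. J. \textbf{26} (1997),
211--224.

\bibitem{Ha}
U. Haagerup, \emph{The standard form of von Neumann algebras},
Math. Scand. \textbf{37} (1975), 271--283.

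\bibitem{Ho}
T. Holenstein, \emph{Parallel repetition: simplification and the
no-signaling case}, Theory Comput. \textbf{5} (2009), 141--172.

\bibitem{HM}
C. Houdayer and A. Marrakchi, \emph{The classification of flows on
II$_1$ factors and Connes' bicentralizer problem}, arXiv:2609.11462.

\bibitem{Iz}
M. Izumi, \emph{Finite group actions on $C^*$-algebras with the Rohlin
property, I}, Duke Math. J. \textbf{122} (2004), 233--280.

\bibitem{Jo}
V. F. R. Jones, \emph{Actions of finite groups on the hyperfinite type
II$_1$ factor}, Mem. Amer. Math. Soc. \textbf{28} (1980), no. 237.

\bibitem{KST}
Y. Kawahigashi, C. E. Sutherland and M. Takesaki, \emph{The structure of
the automorphism group of an injective factor and the cocycle conjugacy
of discrete abelian group actions}, Acta Math. \textbf{169} (1992),
105--130.

\bibitem{KT}
J. Kleinberg and \'E. Tardos, \emph{Approximation algorithms for
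classification problems with pairwise relationships: metric labeling and
Markov random fields}, J. ACM \textbf{49} (2002), 616--639.

\bibitem{Ma07}
T. Masuda, \emph{Evans-Kishimoto type argument for actions of discrete
amenable groups on McDuff factors}, Math. Scand. \textbf{101} (2007),
48--64; arXiv:math/0505311.

\bibitem{Ma13}
T. Masuda, \emph{Unified approach to the classification of actions of
discrete amenable groups on injective factors}, J. Reine Angew. Math.
\textbf{683} (2013), 1--47; arXiv:1006.1176.

\bibitem{MT}
T. Masuda and R. Tomatsu, \emph{Classification of minimal actions of a
compact Kac algebra with amenable dual}, Comm. Math. Phys. \textbf{274}
(2007), 487--551.

\bibitem{Ni}
T. Nishihara, \emph{Group actions on von Neumann algebras with compact
open subgroups}, arXiv:2608.27827.

\bibitem{Oc}
A. Ocneanu, \emph{Actions of discrete amenable groups on von Neumann
algebras}, Lecture Notes in Math. \textbf{1138}, Springer, 1985.

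\bibitem{Sz}
G. Szab\'o, \emph{The classification of Rokhlin flows on $C^*$-algebras},
Comm. Math. Phys. \textbf{382} (2021), 2015--2070.

\end{thebibliography}
\end{document}
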